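\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of symmetry breaking for a H\'enon--type problem
with exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Secchi and Serra proved that the maximizers of
\[
\sup_{\substack{u\in H_0^1(B)\\ \|u\|=1}}
\int_B \left(e^{\gamma u^2}-1\right)|x|^\alpha\,dx,
\]
$B$ being the unit disk, are not radial when $\gamma$ exceeds an explicit
constant and $\alpha$ is large. We prove their theorem by evaluating the
functional on one explicit function, a rescaled first eigenfunction times a
Poisson kernel. The argument is elementary, and it lowers the constant to
$4/5$ of its value.
\end{abstract}

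\section{Introduction}

Let $B$ be the unit disk of $\R^2=\mathbb{C}$, and put
$\|u\|^2=\int_B|\nabla u|^2\,dx$ for $u\in H_0^1(B)$. Given $\alpha>0$ and
$0<\gamma\le4\pi$, we are concerned with the problem
\begin{equation}\label{P}
S(\alpha,\gamma)=\sup_{\substack{u\in H_0^1(B)\\ \|u\|=1}} I(u),
\qquad
I(u)=\int_B\left(e^{\gamma u^2}-1\right)|x|^\alpha\,dx .
\end{equation}
The supremum is finite by Moser's inequality \cite{moser}, and it is attained
when $\gamma<4\pi$ (see \cite{ss}); neither fact enters our proof. We write
$S^{\rm rad}(\alpha,\gamma)$ for the same supremum taken over radial functions.

Although \eqref{P} is invariant under rotations, its maximizers need not be.
For the H\'enon functional $\int_B|u|^p|x|^\alpha\,dx$ with $p>2$, Smets, Su
and Willem \cite{ssw} showed that symmetry is lost for large $\alpha$. Calanchi
and Terraneo \cite{ct} did the same for the integrand
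$e^{\gamma u^2}-1-\gamma u^2$; see \cite{cta} for a recent biharmonic version.
In these problems the radial level decays faster than the unrestricted one as
$\alpha\to+\infty$. In \eqref{P}, because of the quadratic term, both levels
are of order $\alpha^{-2}$, and a finer comparison is needed.

Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $B$, let
$\varphi_1>0$ be its eigenfunction with $\|\varphi_1\|=1$, and set
\begin{equation}\label{Gamma}
K=\int_B\varphi_1^4\,dx,\qquad
\Gamma=\frac{\pi\varphi_1(0)^2}{\lambda_1K}.
\end{equation}
The main result of \cite{ss} reads as follows.

\begin{theorem}[Secchi, Serra]\label{old}
There is $\gamma^*\in[0,4\pi)$, with $\gamma^*\le\Gamma$, having the following
property: if $\gamma^*<\gamma<4\pi$, then \eqref{P} has no radial maximizer for
all sufficiently large $\alpha$.
\end{theorem}

The only earlier proof we know of is the original one. It first shows that the
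rescaled radial maximizers converge to $\varphi_1$. It then computes the second
derivative of $u\mapsto I(u/\|u\|)$ at a critical point, simplifies it by means
of the Euler--Lagrange equation, and passes to the limit along a non--radial
direction. A comparison of the two levels is also made in
\cite[Section 3]{ss}, using the Carleson--Chang function and numerical values,
but it only reaches $\gamma$ close to $4\pi$.

We show that a comparison of levels, with a different test function, gives the
whole theorem and a little more.

\begin{theorem}\label{main}
We have $\Gamma<3\pi$, and for every $\gamma\in(\frac45\Gamma,4\pi]$
\[
S(\alpha,\gamma)>S^{\rm rad}(\alpha,\gamma)
\quad\text{for all sufficiently large }\alpha .
\]
In particular, Theorem \ref{old} holds with $\gamma^*=\frac45\Gamma$.
\end{theorem}

Maximizers play no role in the proof, so that compactness, the
Euler--Lagrange equation and the second variation are all dispensed with.
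With $\eps=2/(\alpha+2)$, the radial level is at most
$\gamma\eps^2/\lambda_1+8\pi\eps^3$. Multiplying a rescaled $\varphi_1$ by a
fixed function $h$ produces the same term of order $\eps^2$, and a term of
order $\eps^3$ whose coefficient depends on $h$. The new observation is that
this coefficient is \emph{unbounded} when $h$ ranges over Poisson kernels and
$\gamma>\frac45\Gamma$. This is why a crude radial estimate is enough.

Several ingredients are borrowed. The substitution $|x|=t^\eps$ goes back to
\cite{ssw}. Lemma \ref{radial} is a variant of \cite[Lemma 1]{ss}, which we
prove afresh, and the radial factor of our test function is the limit profile
found in \cite{ss}. Identity \eqref{ground} is Jacobi's classical ground state
substitution. The passage from the weight $|x|^\alpha$ to boundary integrals is
central in the work of Bonheure, Serra and Tarallo \cite{bst} on the analogue
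of \eqref{P} in $H^1(B)$. Finally, playing the quartic term of the exponential
against a gradient term, in order to exceed the level of the quadratic term, is
a device used by Ishiwata \cite{ishi} for the Trudinger--Moser problem in
$\R^2$.

Sections 2 and 3 contain the estimates for $S^{\rm rad}$ and $S$ respectively.
In Section 4 we choose $h$ and prove Theorem \ref{main}.

\section{An upper estimate for radial functions}

We use polar coordinates $x=\rho e^{i\theta}$, and write $u(\rho)$ for $u(x)$
when $u$ is radial. Throughout the paper
\begin{equation}\label{change}
\eps=\frac{2}{\alpha+2},\qquad \rho=t^\eps,\qquad\text{so that}\quad
\rho^{\alpha+1}\,d\rho=\eps\,t\,dt .
\end{equation}
Recall that $\varphi_1$ is a multiple of $J_0(\sqrt{\lambda_1}\,|x|)$. Thus it
is a smooth function of $|x|^2$, with $0\le\varphi_1\le\varphi_1(0)$. Our
normalization gives $\int_B\varphi_1^2\,dx=1/\lambda_1$.

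\begin{lemma}\label{radial}
If $0<\gamma\le4\pi$ and $\alpha\ge2$, then
\[
S^{\rm rad}(\alpha,\gamma)\le\frac{\gamma}{\lambda_1}\eps^2+8\pi\eps^3 .
\]
\end{lemma}

\begin{proof}
Let $u\in H_0^1(B)$ be radial with $\|u\|=1$, and put
$v(t)=\eps^{-1/2}u(t^\eps)$. Then $v(1)=0$ and
$\int_0^1v'(t)^2\,t\,dt=\int_0^1u'(\rho)^2\rho\,d\rho$, so $v$ is a radial
element of $H_0^1(B)$ with $\|v\|=1$. By the Cauchy--Schwarz inequality,
\[
v(t)^2\le\int_t^1v'(r)^2\,r\,dr\int_t^1\frac{dr}{r}
\le\frac{1}{2\pi}\log\frac1t,
\qquad\text{hence}\quad e^{\gamma v(t)^2/2}\le\frac1t .
\]
Since $2\eps\le1$, we have for every $\tau\ge0$
\[
e^{\eps\tau}-1-\eps\tau=\sum_{k\ge2}(2\eps)^k\frac{(\tau/2)^k}{k!}
\le4\eps^2e^{\tau/2}.
\]
Taking $\tau=\gamma v^2$ and using \eqref{change}, we obtain
\[
I(u)=\eps\int_B\left(e^{\eps\gamma v^2}-1\right)dx
\le\gamma\eps^2\int_Bv^2\,dx+4\eps^3\int_B\frac{dx}{|x|}
\le\frac{\gamma}{\lambda_1}\eps^2+8\pi\eps^3 .\qedhere
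\]
\end{proof}

\section{A lower estimate by non--radial functions}

To a positive function $h\in C^1(\overline B)$ we associate the numbers
\[
m_k=\frac{1}{2\pi}\int_0^{2\pi}h(e^{i\theta})^k\,d\theta,\qquad
D=\frac1\pi\int_B|\nabla h|^2\,dx,\qquad
Q(h)=\gamma\,\frac{m_4}{2m_2^2}-\Gamma\,\frac{D}{m_2}.
\]

\begin{lemma}\label{lower}
Let $\gamma\in(0,4\pi]$ and $h$ be fixed. As $\alpha\to+\infty$,
\[
S(\alpha,\gamma)\ge\frac{\gamma}{\lambda_1}\eps^2+\gamma K\,Q(h)\,\eps^3
+o(\eps^3).
\]
\end{lemma}

\begin{proof}
Define
\[
\phi(x)=\sqrt\eps\,\varphi_1(|x|^{1/\eps}),\qquad w=\phi h .
\]
Being a smooth function of $|x|^{\alpha+2}$, $\phi$ belongs to
$C^2(\overline B)$. It vanishes on $\partial B$, and the chain rule gives
$-\Delta\phi=\lambda_1\eps^{-2}|x|^\alpha\phi$. Integrating the identity
$|\nabla w|^2=\nabla\phi\cdot\nabla(\phi h^2)+\phi^2|\nabla h|^2$ over $B$, we
find
\begin{equation}\label{ground}
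\|w\|^2=\frac{\lambda_1}{\eps^2}\int_Bw^2|x|^\alpha\,dx
+\int_B\phi^2|\nabla h|^2\,dx .
\end{equation}
By \eqref{Gamma}, the last term satisfies
\begin{equation}\label{loss}
0\le\int_B\phi^2|\nabla h|^2\,dx\le\eps\,\pi\varphi_1(0)^2D
=\eps\,\lambda_1K\,\Gamma D .
\end{equation}
Next, $t^\eps\to1$ for each $t\in(0,1]$. So \eqref{change} and dominated
convergence give, for $k=2,4$,
\begin{align}
\int_Bw^k|x|^\alpha\,dx
&=\eps^{1+k/2}\int_0^1\!\int_0^{2\pi}
\varphi_1(t)^k\,h(t^\eps e^{i\theta})^k\,t\,d\theta\,dt\notag\\
&=\eps^{1+k/2}\Big(m_k\int_B\varphi_1^k\,dx+o(1)\Big).\label{moments}
\end{align}
The case $k=2$, inserted in \eqref{ground} together with \eqref{loss}, shows
that $\|w\|^2\to m_2>0$.

We now test \eqref{P} with $w/\|w\|$ and use $e^\tau-1\ge\tau+\tau^2/2$ for
$\tau\ge0$. Applying \eqref{ground} and \eqref{loss} to the quadratic term, and
\eqref{moments} to the quartic one, we get
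\begin{align*}
S(\alpha,\gamma)
&\ge\frac{\gamma}{\|w\|^2}\int_Bw^2|x|^\alpha\,dx
+\frac{\gamma^2}{2\|w\|^4}\int_Bw^4|x|^\alpha\,dx\\
&\ge\frac{\gamma}{\lambda_1}\eps^2
-\frac{\gamma K\,\Gamma D}{\|w\|^2}\,\eps^3
+\frac{\gamma^2\big(m_4K+o(1)\big)}{2\|w\|^4}\,\eps^3 .
\end{align*}
Since $\|w\|^2\to m_2$, the lemma follows.
\end{proof}

\section{Poisson kernels and symmetry--breaking}

It remains to make $Q(h)$ large.

\begin{lemma}\label{poisson}
For $0<a<1$, let
\[
F(z)=\frac{1+az}{1-az},\qquad
h_a(z)=\operatorname{Re}F(z)=\frac{1-a^2|z|^2}{|1-az|^2}.
\]
If $\gamma>\frac45\Gamma$, then $Q(h_a)\to+\infty$ as $a\to1$.
\end{lemma}

\begin{proof}
The function $h_a$ is smooth and positive on $\overline B$. We have
\[
F(z)=s+R\,\frac{z-a}{1-az},\qquad\text{where}\quad
s=\frac{1+a^2}{1-a^2},\quad R=\frac{2a}{1-a^2},\quad s^2=1+R^2 .
\]
Thus $F$ maps $B$ conformally onto the disk of center $s$ and radius $R$. As
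$|\nabla h_a|^2=|F'|^2$ is the Jacobian of $F$, this gives $D=R^2$.

On $\partial B$ write $F(e^{i\theta})=s+Re^{i\sigma}$. There
$h_a=s+R\cos\sigma$ and $|F'|=2a/|1-az|^2=Rh_a$, so that
$d\sigma=h_a\,d\theta$. Hence
$m_k=\frac1{2\pi}\int_0^{2\pi}(s+R\cos\sigma)^{k-1}\,d\sigma$, and in particular
\[
m_2=s,\qquad m_4=s^3+\tfrac32sR^2=s\left(1+\tfrac52R^2\right).
\]
Therefore
\begin{equation}\label{Q}
Q(h_a)=\frac{\gamma}{2s}+\Big(s-\frac1s\Big)\Big(\frac54\gamma-\Gamma\Big),
\end{equation}
and $s\to+\infty$ as $a\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\frac45\Gamma<\gamma\le4\pi$. By Lemma \ref{poisson} we can fix $a$,
independent of $\alpha$, such that $\gamma K\,Q(h_a)>8\pi$. Lemmas \ref{radial}
and \ref{lower} then yield
\[
S(\alpha,\gamma)-S^{\rm rad}(\alpha,\gamma)
\ge\big(\gamma K\,Q(h_a)-8\pi+o(1)\big)\,\eps^3>0
\]
for all large $\alpha$. For such $\alpha$ no radial function is a maximizer.

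Finally we check that $\Gamma<3\pi$. Integrating
$-(t\varphi_1')'=\lambda_1t\varphi_1\le\lambda_1t\varphi_1(0)$ twice gives
$\varphi_1(t)\ge\varphi_1(0)(1-\lambda_1t^2/4)$. At $t=1$ this shows that
$2/\sqrt{\lambda_1}\le1$, and so
\[
K\ge2\pi\varphi_1(0)^4\int_0^{2/\sqrt{\lambda_1}}
\Big(1-\frac{\lambda_1t^2}{4}\Big)^4t\,dt
=\frac{4\pi\varphi_1(0)^4}{5\lambda_1}.
\]
By the Cauchy--Schwarz inequality we also have
$K\ge\frac1\pi\big(\int_B\varphi_1^2\,dx\big)^2=1/(\pi\lambda_1^2)$. The product
of these two bounds reads $\Gamma^2\le\frac54\pi^2\lambda_1$. The Rayleigh
quotient of $1-|x|^2$ equals $6$, so $\lambda_1\le6$ and
$\Gamma^2\le\frac{15}{2}\pi^2<9\pi^2$.
\end{proof}

\begin{remark}
Formula \eqref{Q} also explains the constant of \cite{ss}. Since
$Q(1)=\gamma/2$, it gives
\[
Q(h_a)-Q(1)=\frac{s-1}{4s}\,\big[(5s+3)\gamma-4(s+1)\Gamma\big].
\]
As $a\to0$ we have $h_a=1+2ax_1+O(a^2)$, which corresponds, up to a rotation,
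to the direction in which the second variation is evaluated in \cite{ss}. In
this limit the bracket tends to $8(\gamma-\Gamma)$. The thresholds $\Gamma$ and
$\frac45\Gamma$ thus come from the two ends of one family of test functions.
\end{remark}

\begin{remark}
We do not claim that $\frac45\Gamma$ is optimal. In particular, the question
raised in \cite{ss} of whether $\gamma^*$ can be taken to be zero is not
addressed here.
\end{remark}

\end{document}
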